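\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Fb}{\overline{\bf F}_p}
\newcommand{\Qb}{\overline{\bf Q}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\Lb}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\HCl}{{\rm HCl}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Pfaffians, Gauss sums and Galois de Rham discriminants\\ with arbitrary reduction}
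\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION.}

Let $\X$ be a regular scheme, projective and flat over $\Z$, with fibres of pure dimension $d$, and let a finite group $G$ act on $\X$. Put $\Y=\X/G$, and write $X$, $Y$ for the generic fibres. Serre duality gives the de Rham complex of $\X$ an equivariant discriminant. Chinburg, Pappas and Taylor studied it in [CPT] under two conditions:\smallskip

(T1) the inertia group of each closed point of $\X$ has order prime to the residue characteristic;

(T2) $\Y$ is regular, and the special fibres of $\X$ and $\Y$ have normal crossings, with multiplicities prime to the residue characteristic.\smallskip

\noindent Their main theorem gives the sign of the Pfaffian at a symplectic character $\theta$ as $(-1)^{\delta(Y)\theta(1)/2}\e_\infty(\Y,\theta)$, where $\delta(Y)$ is an explicit topological invariant. Together with [CPT2], this determines the image of the discriminant in their symplectic class group ${\rm H}^{\rm s}(\Z[G])$.

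In this article we determine the whole discriminant, in the finer hermitian class group of Fr\"ohlich, and we do so without (T2). Condition (T1) is what makes the de Rham complex perfect over $\Z[G]$, so that the discriminant is defined. Condition (T2), by contrast, forces the $\ell$-adic cohomology of $X$ to be tamely ramified away from $\ell$, and so in general no choice of model can achieve it.

The case $d=0$ is due to Fr\"ohlich, Taylor and Cassou-Nogu\`es ([F1], [F2], [T1], [CNT]). The class of the de Rham complex in ${\rm Cl}(\Z[G])$ is the subject of the higher dimensional Fr\"ohlich conjecture of [CEPT2], which is proved there under conditions on the fibres. The adelic hermitian class for $d=1$ is found in [CPT1]. The published version [CPT3] of [CPT] also relates Pfaffians to $\e_0$-constants at finite places. To our knowledge, the earlier evaluations for $d>0$ all depend on Saito's formula [S1], which requires a tame model with normal crossings.

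We now fix notation. We assume (T1) throughout; it implies that $G$ acts freely on $X$. Let $R_0$ be the group of virtual characters of $G$ of degree zero, and $R_0^s$ the subgroup of symplectic ones. For a $G$-module or complex $C$ put $C_V=\Hom_G(V,C)$, after extending scalars. For a $G$-scheme $S$ of finite type over $\Fp$ put
\[
\e(S,V)=\det\bigl(-F\mid R\Gamma_c(S_{\Fb},\Qb_\ell)_V\bigr)^{-1},
\]
where $F$ is the geometric Frobenius and $\ell\ne p$. Let $M(V)$ be the virtual Galois representation $R\Gamma(X_{\Qb},\Qb_\ell)_V$. Let $\e_{0,p}(V)$ be Deligne's constant $\e_0$ of $M(V)$ at $p$, for an additive character of conductor $\Z_p$ and the self-dual measure. Following [CEPT2], but omitting $\Y$ from the notation, we put
\[
\e_p(V)=\e_{0,p}(V)\,\e(\X_p,V),\qquad \e(V)=\e_\infty(V){\textstyle\prod_p}\,\e_p(V).
\]
Let $B_p\subset\X_p$ be the closed set of points with non-trivial inertia group, and put $\e_p^*(V)=\e_p(V)/\e(B_p,V)$.

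Fr\"ohlich's hermitian class group splits as $\HCl_0\times\Q^\times$, where the second factor records an ordinary discriminant. A class in $\HCl_0$ is written $[f,h]$, with $f=(f_p)_p$ an idele-valued function on $R_0$ and $h$ a function on $R_0^s$ (see 2.1). The complex
\[
\mathcal D={\textstyle\bigoplus_{i=0}^d}\,L\wedge^i\Omega^1_{\X/\Z}[-i]
\]
with its duality pairings has a class $\chi(\X,G)\in\HCl_0$, whose second coordinate is the Pfaffian. (The complex in [CPT] is $\mathcal D[d]$; the shift raises the class to the power $(-1)^d$.)

We shall see that $\e(\theta)$ is rational for $\theta\in R_0^s$. Define a homomorphism $w:R_0\to\{\pm1\}$ as follows: for $\phi$ irreducible, $w(\phi-\phi(1))$ is the sign of $\e(\phi-\phi(1))$ if $\phi$ is symplectic, and is $1$ otherwise. Define $r=(r_p)_p$ by
\[
r_p(V)={\textstyle\prod_{q\neq p}}\,\e(B_q,\overline V).
\]
Thus $w$ records the root numbers, and $r$ depends only on the ramification locus.

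\begin{theorem}\label{main}
Assume only {\rm (T1)}. Then in $\HCl_0$
\[
\chi(\X,G)=\bigl[\,w\,r,\ \e_\infty\cdot|\e|\,\bigr].
\]
\end{theorem}

The sign of the second coordinate gives the theorem of [CPT] in degree zero. Other projections of the class give the following.

\begin{corollary}\label{cor}
{\rm (a)} The class of $R\Gamma(\X,\mathcal D)$ in ${\rm Cl}(\Z[G])$ is the sum of the root number class $[w]$ and the ramification class $[r]$.

{\rm (b)} On $R_0^s$, the class in ${\rm H}^{\rm s}(\Z[G])$ has finite coordinate $\e^{-1}r$ and archimedean coordinate $\e_\infty$.

{\rm (c)} On $R_0^s$, the Pfaffian of a $\Z_p[G]$-basis of $R\Gamma(\X,\mathcal D)\otimes\Z_p$ equals $\e_p\prod_{q\ne p}\e_q^*$ modulo $\Det(\Z_p[G]^\times)$. After an unramified extension of the coefficient ring $\Z_p$ its class is that of $\e_p$. Together with $\e(B_p,\cdot)$, it determines $\e_p$ on $R_0^s$, including the sign.
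\end{corollary}

Part (a) is a formula of the kind conjectured in [CEPT2], with the ramification class normalised as above, and with no condition on $\Y$, the fibres or the branch locus. The main new ingredient is a formula for the symplectic local constants.

\begin{theorem}\label{local}
For every prime $p$ and every $\theta\in R_0^s$,
\[
\e_p(\theta)=\tau_p(\theta)\,\e(B_p,\theta).
\]
Here $\tau_p$ is the product of Gauss sums defined in {\rm 4.2}. It depends only on $B_p$ and on the action of the inertia groups on the cotangent spaces of $\X$.
\end{theorem}

For instance, let $G$ have order two, with non-trivial character $\eta$, and let $B_p$ be one rational point. Then $\e_p(2\eta-2)=((-1)^{(p-1)/2}p)^{d+1}$, however singular the fibre $\X_p$ may be.

There remains the factor $\Q^\times$. It is governed by Bloch's conductor formula, which Beraldo and Pippi prove in general in the preprint [BP]. Only the next statement uses [BP].

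\begin{corollary}\label{all}
Normalise the pairings as in {\rm [CPT]}. The class of $R\Gamma(\X,\mathcal D)$ in the full hermitian class group is represented by
\[
V\mapsto (wr)(V-V(1)),\qquad \theta\mapsto(-1)^{\delta(Y)\theta(1)/2}\,\e_\infty(\theta)\,|\e(\theta)|.
\]
\end{corollary}

We never compute the nearby cycles of $\X$. Instead we show that $\e_p^*$ satisfies the congruences which Taylor proved for Galois Gauss sums, and that these determine its signs. This use of congruences goes back to [CNT]; see also [CEPT3] and [CEPT4]. At $p$ the congruences come from Guignard's twist formula. Away from $p$ they come from a theorem of Deligne and Henniart, by the method which Holland and Wilson, and later Kakde [K], used for single representations. Section 2 treats Pfaffians and class groups. Section 3 proves the congruences, and Section 4 deduces Theorem \ref{local} from fixed point formulae. In Section 5 self-dual Koszul complexes reduce the discriminant to rings of integers, and we prove Theorem \ref{main}.

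\section{PFAFFIANS AND CLASS GROUPS.}

\subsection{Character functions.}

Fix embeddings of $\Qb$ in $\bf C$ and in each $\Qb_\ell$. Let $\Gamma={\rm Gal}(\Qb/\Q)$, with decomposition groups $\Gamma_\ell$, and normalise $v_\ell(\ell)=1$. Let $O_\ell$ be the ring of integers of the maximal unramified extension of $\Q_\ell$. For $A=\Z_\ell$ or $O_\ell$, let $D(A)$ be the group of functions $V\mapsto\det(x\mid V)$ on $R_0$, with $x\in A[G]^\times$. We may always take $x$ to have augmentation $1$. We use three known facts.\smallskip

(K) Let $O\subset O_\ell$ be a finite unramified extension of $\Z_\ell$. If $\alpha$ is an automorphism of a perfect $O[G]$-complex $C$, then $V\mapsto\det(\alpha\mid C_V)$ lies in $D(O_\ell)$. Indeed $\alpha$ has a class in $K_1(O[G])$, and $O[G]$ is semi-local.

(FP) An element of $D(O_\ell)$ which commutes with a Frobenius element of $\Gamma_\ell$ lies in $D(\Z_\ell)$. This is Taylor's fixed point theorem [T2, Ch.~8].

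(U) A $\Gamma$-invariant homomorphism $R_0^s\to\{\pm1\}$ is trivial if, for every $\ell$, it is the restriction of an element of $D(\Z_\ell)$. This is [CNT, Proposition 6.1].\smallskip

Consider pairs $(f,h)$, where $h\in\Hom_\Gamma(R_0^s,\Qb^\times)$ and $f=(f_p)_p$ with $f_p\in\Hom_{\Gamma_p}(R_0,\Qb_p^\times)$ unit-valued for almost all $p$. The group $\HCl_0$ is the group of these pairs modulo the pairs $(fu,f|_{R_0^s})$, where $u\in\prod_pD(\Z_p)$ and $f\in\Hom_\Gamma(R_0,\Qb^\times)$ is positive on $R_0^s$. Using characters of all degrees instead gives the group of [F1], up to inverting one coordinate. The first coordinate alone describes ${\rm Cl}(\Z[G])$.

\subsection{Pfaffians.}

A {\it form} on a finite dimensional graded $\Q[G]$-module $E$ is a non-degenerate $G$-invariant symmetric form which pairs $E^t$ with $E^{2d-t}$. For a symplectic representation $W$ it gives alternating forms on $E_W^{\rm ev}$ and $E_W^{\rm odd}$, and hence a Pfaffian $\Pf:\det E_W\to\Qb$ (see [CPT, \S2]).

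For any $\Q[G]$-module $N$, the dimension $m$ of $N_W$ is even [CPT, 3.2.1]. So reordering determinant lines introduces no signs. The Pfaffian of a hyperbolic space $N\oplus N^*$ is $(-1)^{m/2}$ times the determinant of the pairing. In particular, {\it changing the sign of the form on a hyperbolic summand does not change the Pfaffian.} The next lemma is essentially the computation in [CPT, Proposition 43].

\begin{lemma}\label{iso}
{\rm (a)} If $N\subset E$ is a graded isotropic submodule, then the Pfaffian of $E$ is the product of those of $N^\perp/N$ and of the hyperbolic space $N\oplus E/N^\perp$.

{\rm (b)} Let $\partial$ be a differential of degree one on $E$ which is self-adjoint up to sign. The sign may depend on the degree, or on the bidegree if $E$, $\partial$ and the form are bigraded. Then $\det E_W\cong\det{\rm H}(E,\partial)_W$ preserves Pfaffians.
\end{lemma}

\begin{proof}
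For (a), choose an isotropic complement to $N^\perp$. For (b), let $B=\mathrm{im}\,\partial$ and $U=E/\ker\partial$. Then $B^\perp=\ker\partial$. By (a), the two Pfaffians differ by $\prod_t\Pf(B^t\oplus U^{2d-t})^{(-1)^t}$. The differential identifies the space of index $t$ with that of index $2d+1-t$, and preserves the pairing up to sign. These indices have opposite parity, so the factors cancel.
\end{proof}

\subsection{Formation of Euler characteristics.}

Let $P$ be a bounded complex of finitely generated projective $\Z[G]$-modules, with a form on ${\rm H}(P_\Q)$. Choose bases $a_0$ over $\Q[G]$ and $a_p$ over $\Z_p[G]$ of its terms. A basis $a=(a^j)$ and a basis $(e_n)$ of $V^*$ give the basis $\sum_gga^j\otimes ge_n$ of $P_V$, and hence an element $a_V\in\det P_V=\det{\rm H}(P)_V$. For symplectic $V$ we take $(e_n)$ hyperbolic. The hermitian class of $P$ is
\[
\chi(P)=\bigl[\,V\mapsto(a_{0,V}/a_{p,V})_p,\ \ \theta\mapsto\Pf(a_{0,\theta})\,\bigr]\in\HCl_0 .
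\]
It is independent of choices and invariant under isometric quasi-isomorphisms; see [CPT1] and [CPT, 3.2 and Appendix].

Factors of the shape $c^{V(1)}$ are trivial on $R_0$. Hence multiplying the form by a non-zero rational number does not change $\chi(P)$. Also, if $f$ is the first coordinate for an arbitrary perfect complex $P$, then dual bases and Lemma \ref{iso}(b) give
\begin{equation}\label{hyp}
\chi(P\oplus P^*[-2d])=[\,V\mapsto f(V)/f(\overline V),\ 1\,]
\end{equation}
for the evaluation form. This depends only on the class of $P$ in $K_0(\Z[G])$, and is additive in that class.

\section{CONGRUENCES FOR LOCAL CONSTANTS.}

In Sections 3 and 4 we fix a prime $p$.

\subsection{Gauss functions.}

For a virtual character $V$ let $V'(g)$ be the value of $V$ on the prime-to-$p$ part of $g$. By a theorem of Brauer, $V'$ is a virtual character. Choose $\varpi$ with $\varpi^{p-1}=-p$, so that $\Q_p(\varpi)=\Q_p(\mu_p)$.

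\begin{definition}
A homomorphism $f:R_0\to\Qb^\times$ is a {\rm Gauss function} if:

{\rm (G1)} there is a homomorphism $\gamma:{\rm Gal}(\Q(\mu_p)/\Q)\to G^{\rm ab}$ such that $f(V)^\omega=f(V^\omega)\det(\gamma(\omega)\mid V^\omega)$ for all $\omega\in\Gamma$;

{\rm (G2)} the function $V\mapsto f(V-V')$ lies in $D(O_p)$;

{\rm (G3)} $f\in D(O_\ell)$ for every $\ell\neq p$.
\end{definition}

The Gauss functions form a group.

\begin{lemma}\label{padic}
Suppose that $f$ satisfies {\rm (G1)} and {\rm (G2)}. Then $n=(p-1)v_pf$ is integer-valued and $f\varpi^{-n}\in D(\Z_p)$. Moreover $v_pf(V)\in\Z$ if and only if $\det V\circ\gamma=1$. If this holds for all $V$, then $f$ commutes with $\Gamma$ and $f\,p^{-v_pf}\in D(\Z_p)$.
\end{lemma}

\begin{proof}
Any homomorphism $R_0\to O_p^\times$ which depends only on $V'$ lies in $D(O_p)$. Indeed it has the form $\prod_jc_j^{\dim(P_j)_V}$, where the $P_j$ are the indecomposable projective $O_p[G]$-modules, and (K) applies.

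The inertia group in $\Gamma_p$ fixes $V'$. So by (G1) it acts on $f(V')$ as it does on some power of $\varpi$, and $f(V')\in\varpi^\Z O_p^\times$. By (G2), $v_pf(V)=v_pf(V')$. Hence $n$ is integer-valued, and $u=f\varpi^{-n}$ satisfies $u(V)=u(V')f(V-V')$. Therefore $u\in D(O_p)$. By (G1), $n$ is $\Gamma_p$-invariant and $u$ commutes with a Frobenius element which fixes $\varpi$. So $u\in D(\Z_p)$ by (FP).

It follows that $(\varpi^\omega/\varpi)^{n(V)}=\det(\gamma(\omega)\mid V^\omega)$ for $\omega\in\Gamma_p$. As $\Gamma_p$ maps onto ${\rm Gal}(\Q(\mu_p)/\Q)$, this gives the criterion. Finally, if $v_pf$ is integer-valued, then $\gamma=1$, and $(-1)^{v_pf}\in D(\Z_p)$ by the first paragraph and (FP).
\end{proof}

\begin{lemma}\label{rigid}
A Gauss function $f$ with $f(R_0^s)\subset\{\pm1\}$ is trivial on $R_0^s$.
\end{lemma}

\begin{proof}
We apply (U). Symplectic characters have trivial determinant, so $f|_{R_0^s}$ is $\Gamma$-invariant. The condition at $p$ follows from Lemma \ref{padic}.

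Let $\eta$ be a quadratic character of $G$. Then $f(\eta-1)$ lies in $\Q(\mu_p)$ and has square $f(2\eta-2)=\pm1$. It is therefore rational, and $\eta\circ\gamma=1$. Hence the values of $\gamma$ are squares in $G^{\rm ab}$.

Now let $\ell\ne p$, let $\varphi\in\Gamma_\ell$ be a Frobenius element, and choose $g\in G$ whose square maps to $\gamma(\varphi)$. Let $a$ generate a normal integral basis of the unramified extension of $\Q_\ell$ whose degree is the order of $g$. The resolvends $y_\pm=\sum_j\varphi^j(a)g^{\mp j}$ are units of $O_\ell[G]$, and $y_\pm^\varphi=g^{\pm1}y_\pm$. So $f\cdot\Det(y_-/y_+)$ commutes with $\varphi$, and lies in $D(\Z_\ell)$ by (G3) and (FP). Finally, $\Det(y_-/y_+)$ is trivial on real-valued characters.
\end{proof}

\subsection{Gauss sums.}

Let $t:\Fb^\times\to\Qb^\times$ be the Teichm\"uller character, and let $\psi_0$ be a non-trivial character of $\Fp$. Consider finite formal sums $\alpha=\sum m_a[a]$, with $a\in\Z_{(p)}/\Z$ and $m_{pa}=m_a$. Define a multiplicative function $\mathfrak g(\alpha)$ by giving the orbit of $a$, of length $k$, the value
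\[
-{\textstyle\sum_{x\in{\bf F}_{p^k}^\times}}\,t(x)^{-(p^k-1)a}\,\psi_0(\Tr\,x).
\]
Then $|\mathfrak g(\alpha)|^2\in p^\Z$, and Stickelberger's theorem gives
\begin{equation}\label{stick}
v_p\,\mathfrak g(\alpha)=s(\alpha):={\textstyle\sum}\, m_a\{a\},
\end{equation}
where $\{a\}$ is the fractional part. If $\omega\in\Gamma$ acts by $j$ on the relevant roots of unity of order prime to $p$, and by $\kappa\in\Fp^\times$ on $\mu_p$, then
\begin{equation}\label{gal}
\mathfrak g(\alpha)^\omega=\mathfrak g(j_*\alpha)\,t(\kappa)^{(p-1)s(j_*\alpha)},\qquad j_*\alpha={\textstyle\sum}\,m_a[ja].
\end{equation}
For $p\nmid n$ and $a\in\frac1n\Z/\Z$, let $t_a$ be the character $t^{na}$ of $\mu_n=\mu_n(\Fb)$. The next lemma uses a standard construction; compare [Y].

\begin{lemma}\label{unit}
For $\ell\ne p$ there is $u\in O_\ell[\mu_n]^\times$ such that $\mathfrak g(\alpha)=\prod_at_a(u)^{m_a}$ whenever $\alpha$ is supported on $\frac1n\Z/\Z$.
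\end{lemma}

\begin{proof}
Let $O=\Z_\ell[\zeta_p]$, and consider the rank one $O$-sheaf on ${\bf G}_m$ attached to $\psi_0(x^n)$. Its geometric cohomology with compact supports is a perfect $O[\mu_n]$-complex. It is concentrated in degree one, also modulo $\ell$, and contains each character once. So it is free of rank one. Write $Fe=ue$ for a basis element $e$. Frobenius is semi-linear, so if the orbit of $a$ has length $k$ then $F^k$ acts on the $t_a$-eigenline by $\prod_{i<k}t_{p^ia}(u)$. By the trace formula this is the Gauss sum above, after replacing $a$ by $-a$ throughout if necessary.
\end{proof}

Consider pairs $(C,\lambda)$, where $C\subset G$ is cyclic of order prime to $p$ and $\lambda$ is a faithful linear character of $C$. Put
\[
\alpha_{C,\lambda}(V)={\textstyle\sum_{j\bmod|C|}}\,\langle V|_C,\lambda^j\rangle\,[\,j/|C|\,].
\]
Let $c$ be an integral combination of conjugacy classes of pairs which is invariant under $\lambda\mapsto\lambda^p$. Define $\alpha_c$ by linearity, and put $\tau_c=\mathfrak g\circ\alpha_c$.

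\begin{lemma}\label{tau}
$\tau_c$ is a Gauss function, and $\tau_c(\theta)^2\in p^\Z$ for $\theta\in R_0^s$.
\end{lemma}

\begin{proof}
Modulo $\Z$, $s(\alpha_c(V))$ depends only on $\det V$, so (\ref{gal}) gives (G1). We have $\tau_c(V-V')=1$, which gives (G2). For (G3), let $n$ be the prime-to-$p$ part of $|G|$. By Lemma \ref{unit} each pair contributes $\Det(\iota(u))$, where $\iota:\mu_n\to C$ is defined by $\lambda\circ\iota=t_{1/|C|}$. Finally, $\tau_c(\theta)$ is real by (G1).
\end{proof}

\subsection{The congruence at $p$.}

Let $W\supset I\supset I^+$ be the Weil group of $\Q_p$ and its inertia and wild inertia groups. We use the standard properties of $\e_0$ from [D, \S\S4--5]. The traces of elements of $W\times G$ on $R\Gamma(X_{\Qb},\Q_\ell)$ are rational and independent of $\ell\neq p$ [S2, Theorem 0.1]. Thus $M(V)$ may be viewed as a virtual representation of $W$ over $\Qb$ which is independent of $\ell$, and $M(V^\omega)=M(V)^\omega$. The trace formula shows likewise that $\e(S,\cdot)$ is independent of $\ell$ and commutes with $\Gamma$.

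We need Guignard's twist formula [Gu, \S1], which extends a theorem of Umezaki, Yang and Zhao. Let $\mathcal G$ be a constructible $\Qb_\ell$-complex on a proper scheme $Z$ over a finite field. Then there is a zero-cycle $\sum n_x[x]$ on $Z$ such that, for every virtual lisse sheaf $\mathcal E$ of rank zero,
\begin{equation}\label{twist}
\chi(\overline Z,\mathcal G\otimes\mathcal E)=0,\qquad
\det(F\mid R\Gamma(\overline Z,\mathcal G\otimes\mathcal E))={\textstyle\prod_x}\det(F_x\mid\mathcal E)^{n_x}.
\end{equation}

\begin{proposition}\label{G12}
Let $f=\e_{0,p}$, or let $f=\e(S,\cdot)$ with $S$ a projective $G$-scheme over $\Fp$ satisfying {\rm (T1)}. Then $f$ satisfies {\rm (G1)} and {\rm (G2)}. Moreover $M(V-V')|_I=0$ for all $V$.
\end{proposition}

\begin{proof}
Suppose first that a normal subgroup $N$ contains the inertia groups of all points of $\X_p$, respectively $S$. We claim that for each virtual character $U$ of $G$ there is $g_U\in G$ with
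\begin{equation}\label{tw2}
f(U\otimes E)=\det(g_U\mid E)
\end{equation}
for all virtual characters $E$ of $G/N$ of degree zero. Such an $E$ defines a virtual lisse sheaf $\mathcal E$ on $\Y_{\Z_p}$, respectively $S/G$. For $S$ the claim is immediate from (\ref{twist}).

For $\X$, let $\mathcal U$ be the virtual sheaf on $Y$ defined by $U$. Then $M(U\otimes E)=R\Gamma(\Y_{\Fb},R\Psi\,\mathcal U\otimes\mathcal E)$. By the monodromy theorem, the sheaves of nearby cycles have finite filtrations such that $I$ acts on the graded pieces through a finite quotient. Decompose these pieces under $I$. Each irreducible representation of $I$ which occurs extends to a representation $\phi$, with finite image, of its stabiliser $W_L$, where $L/\Q_p$ is finite and unramified. So $M(U\otimes E)$ is an integral combination of terms
\[
\Ind_{W_L}^W\bigl(\phi\otimes R\Gamma(\Y_{\Fb},\mathcal G\otimes\mathcal E)\bigr).
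\]
Here $\mathcal G$ is a constructible sheaf on $\Y$ over the residue field of $L$, and does not depend on $E$. The second factor is unramified, and has dimension zero by (\ref{twist}). So the term vanishes on $I$, and its $\e_0$-constant is
\[
\det(F_L\mid R\Gamma(\Y_{\Fb},\mathcal G\otimes\mathcal E))^{{\rm sw}\,\phi+\dim\phi}.
\]
Now (\ref{twist}) gives (\ref{tw2}). We have also shown that $M(U\otimes E)|_I=0$.

In general, Brauer's theorem gives $1=\sum_H\Ind_H^GU_H$, where each $H=H_1\times H_p$ is the product of a group of order prime to $p$ and a $p$-group. By (T1), the claim applies to $H$ with $N=H_1$. Write $V|_H=\sum_\eta\eta\otimes E_\eta$, where $\eta$ runs over the irreducible characters of $H_1$. Frobenius reciprocity and (\ref{tw2}) give $M(V-V')|_I=0$ and
\[
f(V-V')=\prod_{H,\eta}f_H\bigl(U_H\eta\otimes(E_\eta-E_\eta(1))\bigr)=\prod_{H,\eta}\det(g_{H,\eta}\mid E_\eta).
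\]
Here $f_H$ is the analogue of $f$ for $H$, and $g_{H,\eta}\in H_p$ is independent of $V$. Now $O_p[H]=\prod_\eta M_{\eta(1)}(O_p[H_p])$. The factor belonging to $H$ is $\Det$ of the unit with components ${\rm diag}(g_{H,\eta},1,\dots,1)$. This proves (G2).

Condition (G1) holds for $\e(S,\cdot)$ with $\gamma=1$. If $\kappa:\Gamma\to\Z_p^\times$ is the cyclotomic character, then
\[
\e_{0,p}(V)^\omega=\e_{0,p}(V^\omega)\cdot\det M(V^\omega)(\kappa(\omega)).
\]
Suppose that $V\in R_0$ has trivial determinant. Applying (\ref{twist}) to the good fibres of $\Y$ shows that $\det M(V)$ is trivial on almost all Frobenius elements, and hence trivial. So there is a homomorphism $\gamma:\Z_p^\times\to G^{\rm ab}$ with $\det M(V)(a)=\det(\gamma(a)\mid V)$ for all $V\in R_0$. If $\eta$ is a linear character of $p$-power order, then $\eta'=1$, so $M(\eta-1)|_I=0$ and $\eta\circ\gamma=1$. Thus $\gamma$ has order prime to $p$ and factors through $\Fp^\times$.
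\end{proof}

\subsection{The congruences away from $p$.}

The first assertion of the next proposition is of a type due to Deligne and Vidal [V].

\begin{proposition}\label{G3}
For $V\in R_0$ we have $M(V)|_{I^+}=0$. The function $\e_p^*$ is a Gauss function.
\end{proposition}

\begin{proof}
Let $\ell\ne p$, and let $O$ be a large finite unramified extension of $\Z_\ell$. As $G$ acts freely on $X$, the complex $C=R\Gamma(X_{\Qb},O)$ is perfect over $O[G]$ [DL, 3.5]. The group $\Gamma_p$ maps continuously to the units of its endomorphism ring in the derived category, which is finite over $O$. So $I^+$ acts through a finite $p$-group. For each irreducible representation $\phi$ of this group, $C^\phi=\Hom_{I^+}(\phi,C)$ is a perfect $O[G]$-complex.

The character of $C^\phi$ therefore vanishes on elements of order divisible by $\ell$. This character is independent of $\ell$. It also vanishes on elements of order divisible by $p$, since $M(V-V')|_I=0$. So it is supported at the identity, which proves the first assertion.

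Conditions (G1) and (G2) for $\e_p^*$ follow from Proposition \ref{G12}. We have $\e_p^*=\e_{0,p}\cdot\e(\X_p-B_p,\cdot)$. The second factor lies in $D(O_\ell)$ by (K), because $G$ acts freely on $\X_p-B_p$. It remains to treat $\e_{0,p}$.

Each $\phi$ extends to a smooth representation $\tilde\phi$ of its stabiliser $W_\phi$ in $W$ [BH, 1.3]. Summing over $W$-orbits, we have
\[
M(V)={\textstyle\sum_\phi}\,\Ind_{W_\phi}^W(\tilde\phi\otimes M_\phi(V)),\qquad M_\phi(V)=\Hom_{I^+}(\tilde\phi,M(V)),
\]
where $M_\phi(V)$ is tame and of dimension zero.

Suppose that $\phi\ne1$. By [DH, Theorem 4.6] there is $y\in W_\phi$ such that $\e_0(\tilde\phi\otimes T)=\det(y\mid T)$ for every tame virtual representation $T$ of $W_\phi$ of dimension zero. The operator $\tilde\phi(y)$ normalises the full matrix algebra over $O$ spanned by $\phi(I^+)$, so it is a scalar times an invertible matrix over $O$. Hence $y$ acts on $M_\phi(V)$ as a scalar times an automorphism of $C^\phi$. The scalar has no effect in dimension zero. By (K), the contribution of $\phi$ lies in $D(O_\ell)$.

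For $\phi=1$ we use the formula for tame constants [D, \S5]. For $T$ tame of dimension zero it reads $\e_0(T)=\det T(p)\cdot\mathfrak g(T|_I)$, where tame characters of $I$ are indexed by $\Z_{(p)}/\Z$ through class field theory. For $T=M_1(V)$ the first factor lies in $D(O_\ell)$ by (K). For the second, choose $n$ so that all characters of $I$ occurring in the cohomology of $C^1$ factor through $\mu_n$, and take $u$ as in Lemma \ref{unit}. The ring $O[[I/I^+]]$ is a product of local rings, so $u$ lifts to a unit $\tilde u$ of it. This unit acts on $C^1$, and $\mathfrak g(M_1(V)|_I)=\det(\tilde u\mid C^1_V)$. Again (K) applies.
\end{proof}

\subsection{Absolute values.}

\begin{proposition}\label{abs}
For $\theta\in R_0^s$ put $e(\theta)=\dim R\Gamma(\X_{\Fb},\Qb_\ell)_\theta$. Then $\e_p(\theta)^2=p^{-(d+1)e(\theta)}$. On $R_0^s$ the function $\e_p$ is rational-valued and $\Gamma$-invariant.
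\end{proposition}

\begin{proof}
Let $M$ be the semi-simplification of $M(\theta)$, and put $m=\dim M^I$. We have shown that $\det M=1$ and $\dim M={\rm sw}\,M=0$. So $\e_0(M)$ is unchanged by Tate twists. By Poincar\'e duality $M^*=M(d)$, and the local functional equation gives
\[
\e_0(M)^2=\e_0(M)\,\e_0(M^*(1))=\det M(-1)\,p^{-m}=p^{-m}.
\]
Over the strict henselisation of $\Z_p$ there is a triangle
\[
R\Gamma_{\X_{\Fb}}(\X,\Qb_\ell)\to R\Gamma(\X_{\Fb},\Qb_\ell)\to R\Gamma(I,R\Gamma(X_{\Qb},\Qb_\ell)).
\]
Since $\X$ is regular, absolute purity [Fu] identifies the first term with the dual of the second, twisted by $(-d-1)[-2d-2]$. The determinant of $F$ on the $\theta$-part of the third term is that on $M^I-M^I(-1)$, namely $p^{-m}$. So if $z$ is the determinant of $F$ on the $\theta$-part of the second term, then $z=z^{-1}p^{(d+1)e(\theta)-m}$. As $\e(\X_p,\theta)^2=z^{-2}$, the formula follows. By Lemma \ref{padic}, $v_p\e_p(\theta)$ is an integer. So $\e_p(\theta)$ is rational, and (G1) gives the invariance.
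\end{proof}

\section{FIXED POINT FORMULAE.}

\subsection{Lefschetz characters.}

Integrals $\int\cdots d\chi$ are taken over $\Fb$-points, with respect to the Euler characteristic with compact supports. Let $S$ be a $G$-stable constructible subset of a projective $G$-scheme over $\Fb$ satisfying (T1). Then
\begin{equation}\label{DL}
\Tr(g\mid R\Gamma_c(S,\Qb_\ell))=\chi_c(S^g),\qquad\frac1{|G|}\int_S|G_x|\,d\chi=\chi_c(S/G)\in\Z.
\end{equation}
Indeed, by additivity we may take $S$ to be closed. By [DL, 3.2] the trace is that of the $p$-part of $g$ on the fixed locus of its prime-to-$p$ part. A non-trivial $p$-element has no fixed point, and so has trace zero. The second formula is the average of the first.

For a non-trivial subgroup $H$, the fixed scheme $\X^H$ is regular by (T1), and has empty generic fibre. From now on $\X^H$ denotes its part over $p$, which is smooth and projective over $\Fp$.

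Thomason's localisation theorem [Th, \S\S2--3] attaches to a bounded complex $\F$ of coherent $G$-sheaves on $\X$ a class function $\Lambda_p(\F)$ on $G-\{1\}$:
\[
\Lambda_p(\F)(g)=\Tr\bigl(g\mid\chi(\X^g,\ Li^*\F\cdot\lambda_{-1}(\mathcal N)^{-1})\bigr).
\]
Here $i:\X^g\to\X$ is the inclusion, $\mathcal N$ is its conormal bundle, and eigenvalues are lifted by $t$. The function $\Lambda_p$ is additive, and is preserved by proper equivariant direct images. If $\F$ lives on $\X_p$, then $R\Gamma(\X_p,\F)$ is perfect over $\Fp[G]$ by (T1) (see [CEPT1]), and $\Lambda_p(\F)$ agrees with the character of its lift to $K_0(\Z_p[G])$. The same fixed point formula computes this character on any smooth projective $G$-scheme over $\Fp$ satisfying (T1). For a class function $b$ on $G-\{1\}$ and $V\in R_0$, put $\langle b,V\rangle=|G|^{-1}\sum_{g\ne1}b(g)V(g^{-1})$.

Define $\beta(\zeta)=1/(1-\zeta)$ for roots of unity $\zeta\neq1$, and $\beta(1)=1/2$. Let $S$ be either $\X$ or a smooth projective $G$-scheme over $\Fp$ satisfying (T1). For $x\in S(\Fb)$ let $E_x$ be the Zariski cotangent space over $\Fb$; for $S=\X$ it has dimension $d+1$. Write $\beta(g\mid E)$ for the sum of $\beta$ over the eigenvalues of $g$ on $E$, and put
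\[
b_S(g)=\int_{S^g}\beta(g\mid E_x)\,d\chi .
\]

\begin{lemma}\label{lef}
{\rm (a)} $\Lambda_p(\mathcal D)=b_\X$.

{\rm (b)} For $S$ over $\Fp$ and $V\in R_0$, we have $\langle b_S,V\rangle=-v_p\,\e(S,\overline V)$.
\end{lemma}

\begin{proof}
For a bundle $E$ of rank $n$ put $\Psi(E)=\sum_j(-1)^j(n-j)\lambda^jE$. Then
\[
\Psi(E_1\oplus E_2)=\Psi(E_1)\lambda_{-1}(E_2)+\lambda_{-1}(E_1)\Psi(E_2).
\]
Let $Z$ be a geometric component of $\X^g$, and put $E=\Omega^1_Z\oplus\mathcal N$. The transitivity triangles for $Z\to\X\to{\rm Spec}\,\Z$ and $Z\to{\rm Spec}\,\Fp\to{\rm Spec}\,\Z$ show that $Li^*\Omega^1_{\X/\Z}$ has class $E-1$. Hence $Li^*\mathcal D$ has class $\sum_{j\le d}(-1)^j\lambda^j(E-1)=\Psi(E)$. So $Z$ contributes the Euler characteristic of
\[
\Psi(\Omega_Z^1)+\lambda_{-1}(\Omega^1_Z)\,\Psi(\mathcal N)/\lambda_{-1}(\mathcal N).
\]
The first term gives $\frac12\dim Z\cdot\chi(Z)$ by Serre duality. By Riemann--Roch the second gives $\chi(Z)\sum(1-\zeta)^{-1}$, summed over the eigenvalues of $g$ on $\mathcal N$. This proves (a).

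For (b) we may take $S$ equidimensional. The same computation shows that $b_S$ is the character of $\chi(S,\Psi(\Omega^1_S))$. By Serre duality, (b) is then equivalent to Chinburg's formula [C]
\[
v_p\det(F\mid R\Gamma(S_{\Fb},\Qb_\ell)_V)={\textstyle\sum_j}(-1)^jj\,\langle\chi(S,\Omega_S^j),V\rangle .
\]
We recall the argument, since our actions need not be faithful. By Proposition \ref{G12} both sides depend only on $V'$, so Artin induction reduces us to the case $p\nmid|G|$. By the trace formula we may use the crystalline complex $K$ instead of $\ell$-adic cohomology. Frobenius identifies $K$ with $L\eta_pK$ [BO, 8.20]. The cone of $L\eta_pK\to K$ has a filtration with quotients $\tau_{>k}(K/p)$ for $k\ge0$. So $\mathcal H^j(K/p)\cong\Omega_S^j$ occurs in it $j$ times, which gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{local}.}

For $x\in B_p(\Fb)$, let ${\bf P}^\circ(E_x)$ be the set of lines $l\subset E_x$ whose non-zero vectors have trivial stabiliser in $G_x$. The stabiliser $G_l$ of such a line acts on it by a faithful character $\lambda_l$. Put
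\[
c_p=\frac1{|G|}\int_{x\in B_p}\Bigl(\int_{l\in{\bf P}^\circ(E_x)}|G_l|\,[G_l,\lambda_l]\,d\chi\Bigr)d\chi,\qquad\tau_p=\tau_{c_p}.
\]
By (\ref{DL}) for $G_x$, the inner integral is divisible by $|G_x|$. By (\ref{DL}) for $G$, the coefficients of $c_p$ are therefore integers. As Frobenius permutes the points $x$, the combination $c_p$ is invariant under $\lambda\mapsto\lambda^p$.

\begin{proposition}\label{val}
For $V\in R_0$ we have $\langle\Lambda_p(\mathcal D),V\rangle=-v_p\bigl(\tau_p(V)\,\e(B_p,\overline V)\bigr)$. For $\theta\in R_0^s$ we have $\e(B_p,\theta)^2\in p^\Z$.
\end{proposition}

\begin{proof}
For $k\ge1$ let $S_k$ be the disjoint union of the $\X^{H_k}$ over all chains of subgroups $1<H_1<\dots<H_k$ of $G$. Put $S_0=\X$. For $x\in B_p$, the ordered set of non-trivial subgroups of $G_x$ has a largest element, and so is contractible. Hence the direct images of the constant sheaves on $S_1,S_2,\dots$ resolve the constant sheaf on $B_p$, and
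\[
\e(B_p,V)={\textstyle\prod_{k\ge1}}\,\e(S_k,V)^{(-1)^{k-1}}.
\]
The second assertion follows by Poincar\'e duality on the $S_k$. By Lemma \ref{lef}, it remains to show that $b=\sum_{k\geq0}(-1)^kb_{S_k}$ satisfies $\langle b,V\rangle=-v_p\tau_p(V)$.

The cotangent space of $\X^H$ at $x$ is $E_x^H$. A projective space ${\bf P}(E)$ has Euler characteristic $\dim E$. So $\beta(g\mid E_x^H)$ is the integral of $\beta(g\mid l)$ over the $g$-stable lines $l\subset E_x^H$. In $b(g)$ a line $l$ therefore has weight $\sum(-1)^k$, summed over the $g$-stable chains, including the empty one, in the subgroup of $G_x$ which fixes $l$ pointwise. If that subgroup is trivial, the weight is $1$. Otherwise, adding or removing it pairs off the chains, and the weight is $0$. Thus
\[
b(g)=\int_{x\in\X^g}\Bigl(\int_{l\in{\bf P}^\circ(E_x)^g}\beta(\lambda_l(g))\,d\chi\Bigr)d\chi .
\]
For $0\le j<n$ we have $\sum_{\zeta^n=1}\beta(\zeta)(\zeta^{-j}-1)=-j$. Hence
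\[
{\textstyle\sum_{g\in G_l}}\,\beta(\lambda_l(g))V(g^{-1})=-|G_l|\,s(\alpha_{G_l,\lambda_l}(V)).
\]
So $\langle b,V\rangle=-s(\alpha_{c_p}(V))$, and we conclude by (\ref{stick}).
\end{proof}

Now let $\theta\in R_0^s$. Since $\beta(\zeta)+\beta(\zeta^{-1})=1$, we have $b_\X(g)+b_\X(g^{-1})=(d+1)\chi(\X^g)$. As $\theta$ is real-valued, (\ref{DL}) gives $2\langle b_\X,\theta\rangle=(d+1)e(\theta)$. By Propositions \ref{abs} and \ref{val}, the quotient $\e_p^*(\theta)/\tau_p(\theta)$ has valuation zero. Its square lies in $p^\Z$, by the same propositions and Lemma \ref{tau}, so it is $\pm1$. But $\e_p^*/\tau_p$ is a Gauss function by Proposition \ref{G3} and Lemma \ref{tau}. By Lemma \ref{rigid} it is trivial on $R_0^s$.\hfill$\square$

\section{DE RHAM DISCRIMINANTS.}

\subsection{Reduction to rings of integers.}

A {\it hermitian complex} is a bounded complex $\F$ of coherent $G$-sheaves on $\X$, with a form on ${\rm H}(X,\F)$. By (T1), $R\Gamma(\X,\F)$ is perfect over $\Z[G]$ [CEPT1], and so has a class $\chi(\F)\in\HCl_0$. The symmetrised duality pairings of [CPT, 4.1] make $\mathcal D$ a hermitian complex, and $\chi(\X,G)=\chi(\mathcal D)$. By 2.2 and 2.3, this class does not depend on the sign conventions for the pairings or on the normalisation of the trace.

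Extend $\chi$ and $\Lambda_p$ to formal integral combinations of hermitian complexes. Write $x\sim y$ if the numbers $m_p(V)=\langle\Lambda_p(x-y),V\rangle$ are integers for all $p$ and all $V\in R_0$, and
\[
\chi(x)\chi(y)^{-1}=[\,(p^{m_p})_p,\ 1\,].
\]
This equivalence relation is compatible with addition.

\begin{lemma}\label{lattice}
If there is an isomorphism $\F_\Q\cong\F'_\Q$ in the derived category of $G$-sheaves on $X$ which preserves the forms, then $\F\sim\F'$.
\end{lemma}

\begin{proof}
An integer multiple of the isomorphism extends to a morphism $\F\to\F'$. This only rescales the form, which is harmless by 2.3. The cone has torsion cohomology sheaves, which have filtrations by sheaves on the fibres $\X_p$. Let $Q_p\in K_0(\Fp[G])$ be the alternating sum of the Euler characteristics of the pieces over $p$. By 4.1 we have $m_p(V)=\langle Q_p,V\rangle\in\Z$.

By the definition of $\chi$, the quotient $\chi(\F')\chi(\F)^{-1}$ is $[(z_p)_p,1]$, where $z_p$ is the determinant of $R\Gamma(\F)\to R\Gamma(\F')$ with respect to $\Z_p[G]$-bases. Modulo $D(\Z_p)$, this depends only on the class of the cone in the Grothendieck group of torsion perfect $\Z_p[G]$-complexes. A projective $\Fp[G]$-module is the cokernel of $p$ on its projective lift. Hence $z_p\equiv p^{m_p}$.
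\end{proof}

The next proof uses the self-dual Koszul complex, which is familiar from the theory of quadratic Euler classes (see [BW]). As $\Omega^1_Y$ may have no sections, we twist it, and remove the twist by finite differences.

Choose a very ample line bundle $\Lb$ on $\Y$ such that $\Omega_Y^1\otimes\Lb^2$ is generated by global sections. We also write $\Lb$ for its pull-back to $\X$. Suppose that $N$ sections generate $\Lb$. Their Koszul complex is exact, so $(1-\Lb)^N=0$ in the Grothendieck ring of vector bundles on $\Y$. For $1\le k\le N$ choose, by Bertini's theorem, a section $s_k$ of $\Omega_Y^1\otimes\Lb^{2k}$ whose zero scheme $Y_k$ is finite and reduced. Let $\X_k$ be the spectrum of the maximal order in the ring of functions on $X\times_YY_k$. There is a finite equivariant map $\X_k\to\X$, so $\X_k$ satisfies (T1). Let $\mathcal O_k$ be the direct image of its structure sheaf, with the trace form.

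\begin{proposition}\label{red}
$\displaystyle\mathcal D\sim\sum_{k=1}^N(-1)^{k-1}\binom Nk\,\mathcal O_k[-d]$.
\end{proposition}

\begin{proof}
Write $\Omega^i$ for the ordinary exterior powers of $\Omega^1_{\X/\Z}$. For $0\le k\le N$ put
\[
\mathcal A_k={\textstyle\bigoplus_{i<d/2}}\,\Omega^i\otimes\Lb^{k(2i-d)}[-i],\qquad
\F_k=\mathcal M\oplus\mathcal A_k\oplus R\mathcal Hom(\mathcal A_k,\omega_{\X/\Z}[-d]).
\]
Here $\mathcal M=\Omega^{d/2}[-d/2]$ if $d$ is even, and $\mathcal M=0$ if $d$ is odd. Duality makes $\F_k$ a hermitian complex, with generic fibre $\bigoplus_{i=0}^d\Omega_X^i\otimes\Lb^{k(2i-d)}[-i]$. By Lemma \ref{lattice}, $\mathcal D\sim\F_0$.

Since $(1-\Lb^j)^N=0$ for all $j\in\Z$, the sum $\sum_k(-1)^k\binom Nk\mathcal A_k$ vanishes in the Grothendieck group of coherent $G$-sheaves. By Grothendieck duality and (\ref{hyp}), both $\chi$ and $\Lambda_p$ are then trivial on $\sum_k(-1)^k\binom Nk\F_k$. It therefore suffices to prove that $\F_k\sim\mathcal O_k[-d]$ for $k\ge1$.

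Multiply $s_k$ by an integer so that it extends over $\X$. Let $\mathcal K$ be the complex with terms $\Omega^i\otimes\Lb^{k(2i-d)}$, for $0\le i\le d$, and differential $s_k\wedge$. Filter it by degree. The exterior product, with suitable signs, identifies $\mathcal K_\Q$ with $R\mathcal Hom(\mathcal K_\Q,\omega_X[-d])$ as a filtered complex. As $s_k$ is a regular section, $\mathcal K_\Q$ is quasi-isomorphic to $\mathcal O_{k,\Q}[-d]$.

Serre duality thus gives a perfect $G$-invariant pairing on the algebra $A=\Gamma(X,\mathcal O_k)$. Since duality is functorial, multiplication by any element of $A$ is self-adjoint. So the pairing is $\Tr_{A/\Q}(axy)$ for a unit $a$ on $Y_k$. Replacing $a$ by $1$ changes the Pfaffian by a power of $N_{Y_k/\Q}(a)^{\theta(1)/2}$, which is trivial on $R_0^s$. Hence $\mathcal K\sim\mathcal O_k[-d]$ by Lemma \ref{lattice}. The same lemma gives ${\rm gr}\,\mathcal K\sim\F_k$.

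Finally we compare $\mathcal K$ and ${\rm gr}\,\mathcal K$. They have the same $\Lambda_p$. Represent $R\Gamma(\X,\mathcal K)$ by a filtered complex whose graded pieces are complexes of projective modules, and use the same bases for it and for its associated graded complex. The first coordinates of the two classes then agree. The two elements $a_{0,\theta}$ correspond under the isomorphism of determinants given by the spectral sequence
\[
E_1^{ij}={\rm H}^j(X,\Omega^i\otimes\Lb^{k(2i-d)})\Longrightarrow{\rm H}^{i+j}(X,\mathcal K).
\]
This spectral sequence is self-dual: $E_n^{ij}$ is paired with $E_n^{d-i,d-j}$, and the differentials are self-adjoint up to sign. Normalise the overall sign so that the form on $E_1^{d/2,d/2}$, if present, is the given one. All other terms occur in hyperbolic pairs, where signs do not matter. By Lemma \ref{iso}(b) the Pfaffian is preserved from each page to the next. By Lemma \ref{iso}(a) it is preserved from $E_\infty$ to the abutment. So $\mathcal K\sim{\rm gr}\,\mathcal K$.
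\end{proof}

Put $n_k=(-1)^{d+k-1}\binom Nk$. We give the constants of $\X_k$ an extra index $k$.

\subsection{Archimedean $\e$-constants.}

\begin{lemma}\label{arch}
On $R_0^s$ we have $\e_\infty=\prod_k\e_{k,\infty}^{n_k}$, and $\e_\infty$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
For a component $\Sigma$ of $Y(\R)$, let $c_\Sigma\in G$ be a complex conjugation above a point of $\Sigma$. For $\theta\in R_0^s$ the integer $\theta(c_\Sigma)$ is divisible by $4$. We claim that
\begin{equation}\label{inf}
\e_\infty(\theta)={\textstyle\prod_\Sigma}\,(-1)^{\chi(\Sigma)\theta(c_\Sigma)/4}.
\end{equation}
By [CPT, Lemma 35], $\e_\infty(\theta)$ is $1$ for $d$ odd and $i^{\chi_-}$ for $d$ even. Here $\chi_\pm$ are the virtual dimensions of the eigenspaces of complex conjugation on the $\theta$-part of Betti cohomology. If $d$ is odd then $\chi(\Sigma)=0$. If $d$ is even, the Lefschetz formula gives $\chi_++\chi_-=0$ and $\chi_+-\chi_-=\sum_\Sigma\chi(\Sigma)\theta(c_\Sigma)$. This proves (\ref{inf}), and with it the invariance.

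The real line bundle $\Lb^{2k}$ on $\Sigma$ is trivial. So the number of points of $Y_k$ on $\Sigma$ is congruent to $\chi(\Sigma)$ modulo $2$. Now apply (\ref{inf}) to each $\X_k$, and note that $\sum n_k=(-1)^d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Write $\e_{\rm f}=\prod_p\e_p$. By Proposition \ref{abs} and Lemma \ref{arch}, $\e$ is rational-valued and $\Gamma$-invariant on $R_0^s$.

We first recall the case of a tame Galois extension of number fields ([T1], [F1], [F2]), in degree zero. The Pfaffian of a normal basis is its norm resolvent, and has sign $\e_\infty$. The quotient of this norm resolvent by the adjusted Galois Gauss sum commutes with $\Gamma$. For a normal integral basis at $p$, the corresponding quotient lies in $D(\Z_p)$. On $R_0^s$ the adjusted Gauss sum equals $\e_{\rm f}$. By induction from subgroups these facts hold for the Galois algebras $\X_k$. So there are $f_k\in\Hom_\Gamma(R_0,\Qb^\times)$ with
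\[
\chi(\X_k,G)=[\,f_k,\ f_k\e_{k,\rm f}\,],\qquad{\rm sign}(f_k\e_{k,\rm f})=\e_{k,\infty}\ \text{ on }R_0^s .
\]
The ramification locus of $\X_k$ is finite. Its $\e$-constants are therefore roots of unity, and are trivial on $R_0^s$.

Now put
\[
J_p=\tau_p\,{\textstyle\prod_k}\,\tau_{k,p}^{-n_k},\qquad y_p(V)=J_p(V)\,\e(B_p,\overline V).
\]
These functions are trivial for almost all $p$. By Propositions \ref{val} and \ref{red}, $v_py_p$ is integer-valued and
\begin{equation}\label{step}
\chi(\X,G)=[\,(p^{-v_py_p})_p,\ 1\,]\cdot{\textstyle\prod_k}\,\chi(\X_k,G)^{n_k}.
\end{equation}
By Lemma \ref{tau} and Proposition \ref{G12}, $y_p$ satisfies (G1) and (G2). So by Lemma \ref{padic} it commutes with $\Gamma$, and $y_p\equiv p^{v_py_p}$ modulo $D(\Z_p)$. Then $J_p$ also commutes with $\Gamma$. As $J_p$ is a Gauss function, (FP) shows that $J_p\in D(\Z_\ell)$ for all $\ell\ne p$. Put $y=\prod_py_p$. Modulo $D(\Z_p)$ we obtain
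\[
p^{-v_py_p}\equiv y_p^{-1}=y^{-1}{\textstyle\prod_{q\neq p}}\,y_q\equiv y^{-1}r_p .
\]
By Theorem \ref{local}, applied to $\X$ and to each $\X_k$, we have $y=\e_{\rm f}\prod_k\e_{k,\rm f}^{-n_k}$ on $R_0^s$. So, with $f=y^{-1}\prod_kf_k^{n_k}$, equation (\ref{step}) becomes
\[
\chi(\X,G)=[\,fr,\ f\e_{\rm f}\,].
\]
The second coordinate is $\prod_k(f_k\e_{k,\rm f})^{n_k}$, which has sign $\e_\infty$ by Lemma \ref{arch}. Hence $f$ and $\e$ have the same sign on $R_0^s$.

The group $R_0^s$ is generated by the characters $V+\overline V$ with $V\in R_0$, and the characters $\phi-\phi(1)$ with $\phi$ irreducible and symplectic. As $f$ commutes with $\Gamma$, we have $f(V+\overline V)=|f(V)|^2>0$. Therefore $w$ agrees with the sign of $\e$ on all of $R_0^s$. So $fw$ commutes with $\Gamma$ and is positive on $R_0^s$. Dividing both coordinates by it gives
\[
\chi(\X,G)=[\,wr,\ w\e_{\rm f}\,]=[\,wr,\ \e_\infty|\e|\,].\qquad\square
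\]

\subsection{Proofs of the corollaries.}

{\sl Proof of Corollary \ref{cor}.} Part (a) is the first coordinate of Theorem \ref{main}. For (b), restrict both coordinates to $R_0^s$ and divide by the positive rational function $|\e|$.

For (c), the Pfaffian of $a_p$ is the second coordinate divided by the $p$-component of the first. This is $\e_{\rm f}/r_p=\e_p\prod_{q\ne p}\e_q^*$. By Proposition \ref{G3} the factors $\e_q^*$ lie in $D(O_p)$. In particular the Pfaffian has the same valuations as $\e_p$, and together with $\e(B_p,\cdot)$ it determines $v_p\e_p^*$ on $R_0^s$. By Lemma \ref{rigid}, $\e_p^*|_{R_0^s}$ is the only function with values in $\pm p^\Z$ which has these valuations and extends to a Gauss function.\hfill$\square$\medskip

\noindent{\sl Proof of Corollary \ref{all}.} By Theorem \ref{main} the class has the stated first coordinate, with second coordinate
\[
\theta\mapsto\Delta^{\theta(1)/2}\,(\e_\infty|\e|)(\theta-\theta(1))
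\]
for some $\Delta\in\Q^\times$. The sign of $\Delta$ is $(-1)^{\delta(Y)}\e_\infty(2\cdot1_G)$ by [CPT, 4.4], where the computation involves only $Y_\R$.

Let $\rho$ be the regular character. With the normalisation of [CPT], the Pfaffian of $a_p$ at $2\rho$ is, up to a $p$-adic unit, the discriminant of $R\Gamma(\X,\mathcal D)$ for the usual trace. The $r_p$ are unit-valued, so this discriminant has absolute value $|\Delta|^{|G|}\,|\e(2\rho-2|G|)|$.

On the other hand, the cohomology of the cone of the duality map
\[
L\wedge^i\Omega^1_{\X/\Z}\to R\mathcal Hom(L\wedge^{d-i}\Omega^1_{\X/\Z},\omega_{\X/\Z})
\]
has multiplicative Euler characteristic $A^{(-1)^i}$, where $A$ is the Bloch conductor of $\X$ [FM, \S3]. So the absolute value of the discriminant is $A^{d+1}$. By [BP], $A$ equals the Artin conductor of $\X$, and hence $A^{d+1}=|\e(2\rho)|$ (see [CPT4, \S2]). Therefore $|\Delta|=|\e(2\cdot1_G)|$.\hfill$\square$

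\section{REFERENCES}
{\small\parindent0pt\parskip3pt

[BH] C. Bushnell, G. Henniart, To an effective local Langlands correspondence, Mem. Amer. Math. Soc. 231 (2014).

[BO] P. Berthelot, A. Ogus, Notes on crystalline cohomology, Princeton, 1978.

[BP] D. Beraldo, M. Pippi, Categorification of the localized intersection product and Bloch conductor formula, arXiv:2511.10527.

[BW] T. Bachmann, K. Wickelgren, Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections, J. Inst. Math. Jussieu 22 (2023).

[C] T. Chinburg, Galois structure of de Rham cohomology of tame covers of schemes, Ann. of Math. 139 (1994), 443--490.

[CEPT1] T. Chinburg, B. Erez, G. Pappas, M. J. Taylor, Tame actions of group schemes: integrals and slices, Duke Math. J. 82 (1996), 269--308.

[CEPT2] The same, $\e$-constants and the Galois structure of de Rham cohomology, Ann. of Math. 146 (1997), 411--473.

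[CEPT3] The same, On the $\e$-constants of a variety over a finite field, Amer. J. Math. 119 (1997), 503--522.

[CEPT4] The same, On the $\e$-constants of arithmetic schemes, Math. Ann. 311 (1998), 377--395.

[CNT] Ph. Cassou-Nogu\`es, M. J. Taylor, Local root numbers and hermitian Galois structure of rings of integers, Math. Ann. 263 (1983), 251--261.

[CPT] T. Chinburg, G. Pappas, M. J. Taylor, Pfaffians, the $G$-signature theorem and Galois de Rham discriminants, arXiv:math/0403032 (version of March 2004).

[CPT1] The same, Duality and hermitian Galois module structure, Proc. London Math. Soc. 87 (2003), 54--108.

[CPT2] The same, $\e$-constants and equivariant Arakelov--Euler characteristics, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 307--352.

[CPT3] The same, Pfaffians, the $G$-signature theorem and Galois Hodge discriminants, Compositio Math. 143 (2007), 1213--1254.

[CPT4] The same, $\e$-constants and Arakelov Euler characteristics, arXiv:math/0006088.

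[D] P. Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, Lecture Notes in Math. 349, 501--597.

[DH] P. Deligne, G. Henniart, Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$, Invent. Math. 64 (1981), 89--118.

[DL] P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103--161.

[F1] A. Fr\"ohlich, Classgroups and hermitian modules, Birkh\"auser, 1984.

[F2] A. Fr\"ohlich, Galois module structure of algebraic integers, Springer, 1983.

[FM] M. Flach, B. Morin, Compatibility of special value conjectures with the functional equation of zeta functions, arXiv:2005.04829.

[Fu] K. Fujiwara, A proof of the absolute purity conjecture (after Gabber), Adv. Stud. Pure Math. 36 (2002), 153--183.

[Gu] Q. Guignard, Geometric local $\e$-factors in higher dimensions, J. Inst. Math. Jussieu 21 (2022); arXiv:1908.05888.

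[K] M. Kakde, Kato's local epsilon conjecture: $l\neq p$ case, arXiv:1301.2333.

[S1] T. Saito, $\e$-factor of a tamely ramified sheaf on a variety, Invent. Math. 113 (1993), 389--417.

[S2] T. Saito, Weight spectral sequences and independence of $\ell$, J. Inst. Math. Jussieu 2 (2003), 583--634.

[T1] M. J. Taylor, On Fr\"ohlich's conjecture for rings of integers of tame extensions, Invent. Math. 63 (1981), 41--79.

[T2] M. J. Taylor, Classgroups of group rings, LMS Lecture Notes 91, 1984.

[Th] R. W. Thomason, Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique, Duke Math. J. 68 (1992), 447--462.

[V] I. Vidal, Th\'eorie de Brauer et conducteur de Swan, J. Algebraic Geom. 13 (2004), 349--391.

[Y] S. Yasuda, Local constants in torsion rings, J. Math. Sci. Univ. Tokyo 16 (2009), 125--197.

}
\end{document}
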